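\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Wh}{\mathcal{W}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\lift}{\mathcal{L}}

\title[Exterior square gamma factors at level zero]
{Exterior square gamma factors of level zero representations
of $\GL_n$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

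\begin{abstract}
Ye and Zelingher computed the Jacquet--Shalika exterior square factors of
a level zero supercuspidal representation of $\GL_n$ in terms of the
underlying cuspidal representation over the residue field. We give a short
proof of their theorem, including the functional equation over the finite
field. The proof rests on two elementary lemmas about matrices.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a non-archimedean local field whose residue field $\ff$ has $q$
elements. Let $\psi$ be an additive character of $F$ that descends to a
non-trivial character $\psi_0$ of $\ff$. Jacquet and Shalika \cite{JS}
attached to a generic representation $\pi$ of $\GL_n(F)$ a family of
integrals representing $L(s,\pi,\wedge^2)$. Their functional equation is
due to Matringe \cite{M14} for even $n$ and to Cogdell and Matringe
\cite{CM} for odd $n$. It defines a gamma factor, and then an epsilon
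factor by
\begin{equation}\label{eq:eps}
\gamma(s,\pi,\wedge^2,\psi)=\epsilon(s,\pi,\wedge^2,\psi)\,
\frac{L(1-s,\tilde\pi,\wedge^2)}{L(s,\pi,\wedge^2)}.
\end{equation}

Ye and Zelingher \cite{YZ} introduced analogs $J$ and $\tilde J$ of these
integrals and of their duals over a finite field, and proved the following
result \cite[Theorems 2.18, 3.16 and 3.17]{YZ}. Jo \cite{Jo23} later built
on it to write the finite gamma factor as a product of Gauss sums.

\begin{thm*}
Let $n=2m$ or $n=2m+1$, with $m\ge1$. Let $\pi$ be a level zero
supercuspidal representation of $\GL_n(F)$ with central character $\omega$,
constructed from an irreducible cuspidal representation $\pi_0$ of
$\GL_n(\ff)$.
\begin{enumerate}
\item Suppose that $n$ is odd or that $\pi_0$ has no Shalika vector. Then
$\tilde J=\gamma(\pi_0,\wedge^2,\psi_0)\,J$ for a non-zero constant
$\gamma(\pi_0,\wedge^2,\psi_0)$, and
\[
\gamma(s,\pi,\wedge^2,\psi)=\epsilon(s,\pi,\wedge^2,\psi)
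=\gamma(\pi_0,\wedge^2,\psi_0),\qquad L(s,\pi,\wedge^2)=1.
\]
\item Suppose that $n$ is even and that $\pi_0$ has a Shalika vector. Then
$L(s,\pi,\wedge^2)=L(ms,\omega)$ and
\[
\gamma(s,\pi,\wedge^2,\psi)=\frac{q^{m(s-1/2)}}{\omega(\varpi)}\cdot
\frac{L(m(1-s),\omega^{-1})}{L(ms,\omega)},
\]
where $\varpi$ is a uniformizer. The first factor on the right is
$\epsilon(s,\pi,\wedge^2,\psi)$.
\end{enumerate}
\end{thm*}

The purpose of this paper is to give a simpler proof. The plan of lifting
test functions from $\ff$ to $F$ is that of \cite{YZ}. What changes is the
treatment of the difficult steps.

In Section~\ref{sec:finite} we prove the finite functional equation. As in
\cite{M14,CM,YZ}, it comes from a multiplicity one statement. In \cite{YZ}
that statement is transferred from Shalika functionals to linear periods,
which are then bounded in an appendix by a distribution argument adapted
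from \cite{M12}. We prove it by row reduction on the Shalika subgroup
itself, for both parities at once (Lemma~\ref{lem:one}). Descending one
column at a time is a familiar device, used in the global unfolding of
\cite{JS} and in \cite{M12}. For even $n$, the multiplicity can also be read
off from a theorem of Prasad \cite{P}, which we do not use.

In Section~\ref{sec:local} we compare the local integrals with the finite
ones. For this one must know where a Whittaker function is supported on the
Shalika subgroup. In \cite{YZ} this is deduced from two estimates for
Iwasawa decompositions \cite[Section 5, Propositions 4 and 5]{JS}, and the
$L$-function is found with the help of \cite[Theorem 3.6]{Jo20}. We replace
all three results by one observation: an element of the Shalika subgroup is
determined by its first $m$ rows (Lemma~\ref{lem:rows}).

Apart from standard facts on Whittaker models and level zero
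representations, we quote only Gelfand's theorem on the mirabolic subgroup
and the local functional equation that defines
$\gamma(s,\pi,\wedge^2,\psi)$. No result of \cite{YZ} is used.

\section{The Jacquet--Shalika integral in the finite case}\label{sec:finite}

In this section $\F$ is a field with $q$ elements, $\psi$ is a non-trivial
additive character of $\F$, and $\pi$ is an irreducible cuspidal
representation of $\GL_n(\F)$.

\subsection{Preliminaries and notation}

The notation introduced here will also be used over $F$.

\subsubsection{Groups}
Write $G_r=\GL_r$, and embed $G_r$ in the upper left corner of $G_{r'}$ for
$r\le r'$. Let $N_r$ be the upper triangular unipotent subgroup of $G_r$,
and let $P_r$ be the subgroup with last row $(0,\dots,0,1)$. Put $N=N_n$ and
$P=P_n$, and let $\psi(u)=\psi(\sum_i u_{i,i+1})$ for $u\in N$. Let $w_r$ be
the antidiagonal permutation matrix in $G_r$, and put
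$x^\iota={}^tx^{-1}$. The first and last standard row vectors of length $m$
are $\varepsilon_1$ and $\varepsilon$.

For an $m\times m$ matrix $X$ and for $g\in G_m$, define elements of
$G_{2m}\subseteq G_n$ by
\[
u_X=\begin{pmatrix}I_m&X\\&I_m\end{pmatrix},\qquad
d_g=\begin{pmatrix}g&\\&g\end{pmatrix},\qquad
\tau=\begin{pmatrix}&I_m\\I_m&\end{pmatrix}.
\]
In both parities, $S$ denotes the Shalika subgroup $\{u_Xd_g\}$ of
$G_{2m}$. For $h=u_Xd_g$ put $g_h=g$ and $\Psi(h)=\psi(\tr X)$. Then $\Psi$
is a character of $S$. When $n$ is even, a \emph{Shalika vector} is a vector
$v\ne0$ with $\pi(h)v=\Psi(h)v$ for all $h\in S$. When $n$ is odd, we also
need
\[
y_v=\begin{pmatrix}I_m&&v\\&I_m&\\&&1\end{pmatrix},\qquad
\ell_z=\begin{pmatrix}I_m&&\\&I_m&\\&z&1\end{pmatrix},
\]
for a column $v$ and a row $z$ of length $m$.

Let $\sigma\in P$ be the permutation matrix that sends the standard columns
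numbered $i$ and $m+i$ to those numbered $2i-1$ and $2i$, for
$1\le i\le m$. Put
\[
N'=\sigma^{-1}N\sigma,\qquad N_S=S\cap N'.
\]
If $\left(\begin{smallmatrix}A&B\\ *&*\end{smallmatrix}\right)$ is the upper
left $2m\times2m$ corner of an element of $N'$, then $A\in N_m$ and $B$ is
upper triangular. The group $N_S$ consists of the $u_Xd_g$ with $g\in N_m$
and $X$ upper triangular, and
\begin{equation}\label{eq:agree}
\psi(\sigma h\sigma^{-1})=\Psi(h)\qquad(h\in N_S).
\end{equation}

\subsubsection{Whittaker functions}
Let $\Wh(\pi,\psi)$ be the Whittaker model of $\pi$. The formula
\[
W^\vee(x)=W(w_nx^\iota\tau)
\]
defines a bijection $\Wh(\pi,\psi)\to\Wh(\tilde\pi,\psi^{-1})$. In terms of
the involution $\theta(x)=\tau x^\iota\tau$ of $G_n$, we have
\begin{equation}\label{eq:theta}
(\pi(x)W)^\vee=\tilde\pi(\theta(x))W^\vee,\qquad
\theta(u_Xd_g)=u_{-{}^tX}\,d_{g^\iota},\qquad
\theta(\ell_z)=y_{-{}^tz}.
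\end{equation}
In particular, $\theta$ preserves $S$ and inverts $\Psi$.

Gelfand \cite[Section 2]{G} showed that $\pi|_P$ is irreducible and
isomorphic to $\mathrm{Ind}_N^P\psi$. Restriction of Whittaker functions to
$P$ is a non-zero $P$-map between these two representations, so we have the
following form of his result.

\begin{thm}[Gelfand]\label{thm:gelfand}
The map $W\mapsto W|_P$ is a bijection from $\Wh(\pi,\psi)$ onto the space
of functions $f$ on $P$ with $f(up)=\psi(u)f(p)$ for all $u\in N$ and
$p\in P$.
\end{thm}

\subsubsection{The Fourier transform}
Let $\Sch(\F^m)$ be the space of complex functions on the row space $\F^m$,
and let $\delta_x$ be the indicator function of $x$. Put
\[
\hat\phi(z)=q^{-m/2}\sum_{x\in\F^m}\phi(x)\,\psi\bigl((-1)^n\,x\,{}^tz\bigr).
\]

\begin{rem}
For odd $n$, the minus sign is the convention of \cite{CM}, where the local
functional equation is proved; see also \cite{JLST}. In \cite{YZ} the sign
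is printed as $+$ for both parities. With that sign, and $n$ odd, one should
read $\phi(-x)$ for $\phi(x)$ on one side of each functional equation. This
does not affect the gamma factors, since they can be computed on even
functions such as $\delta_0$.
\end{rem}

\subsection{The integral and its dual}

For $W\in\Wh(\pi,\psi)$ and $\phi\in\Sch(\F^m)$, let
\[
\Lambda(W)=\frac1{|S|}\sum_{h\in S}W(\sigma h)\Psi(h)^{-1},
\]
and define $J=J_{\pi,\psi}$ by
\[
J(W,\phi)=
\begin{cases}
\displaystyle\frac1{|S|}\sum_{h\in S}W(\sigma h)\Psi(h)^{-1}
\phi(\varepsilon g_h)&\text{if }n=2m,\\[3ex]
\displaystyle q^{-m}\sum_{z\in\F^m}\phi(z)\,\Lambda(\pi(\ell_z)W)
&\text{if }n=2m+1.
\end{cases}
\]
By \eqref{eq:agree}, the summands are left $N_S$-invariant in $h$. These
averages are therefore the normalized sums over cosets used in \cite{YZ}.
The dual integral is
\[
\tilde J(W,\phi)=J_{\tilde\pi,\psi^{-1}}(W^\vee,\hat\phi).
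\]

Suppose that $n$ is even. Then $w_n\sigma\tau=\sigma d_{w_m}$, so
$W^\vee(\sigma h)=W(\sigma d_{w_m}\theta(h))$. Taking $d_{w_m}\theta(h)$ as
the new variable gives
\begin{equation}\label{eq:dual}
J_{\tilde\pi,\psi^{-1}}(W^\vee,\phi)=\frac1{|S|}\sum_{h\in S}
W(\sigma h)\Psi(h)^{-1}\phi(\varepsilon_1g_h^\iota).
\end{equation}
In particular, for even $n$,
\begin{equation}\label{eq:const}
J(W,1)=J_{\tilde\pi,\psi^{-1}}(W^\vee,1)=\Lambda(W).
\end{equation}

Put $x_0=\varepsilon$ if $n$ is even and $x_0=0$ if $n$ is odd.

\begin{prop}\label{prop:nonzero}
There is $W\in\Wh(\pi,\psi)$ with $J(W,\delta_{x_0})\ne0$.
\end{prop}

\begin{proof}
In both parities, $J(W,\delta_{x_0})$ is a positive multiple of
$\sum_{h\in S\cap P}W(\sigma h)\Psi(h)^{-1}$. By Theorem~\ref{thm:gelfand}
we can choose $W$ with $W(\sigma)=1$ and with $W|_P$ supported on
$N\sigma=\sigma N'$. By \eqref{eq:agree}, the sum is then $|N_S|$.
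\end{proof}

\subsection{The functional equation}

\begin{thm}\label{thm:finite}
Suppose that $n$ is odd or that $\pi$ has no Shalika vector. There is a
constant $\gamma(\pi,\wedge^2,\psi)\ne0$ such that
\[
\tilde J(W,\phi)=\gamma(\pi,\wedge^2,\psi)\,J(W,\phi)
\]
for all $W\in\Wh(\pi,\psi)$ and $\phi\in\Sch(\F^m)$.
\end{thm}

Define a subgroup $H$ of $P$ as follows. If $n$ is even, let
$H=S\cap P=\{h\in S:\varepsilon g_h=\varepsilon\}$. If $n$ is odd, let
$H=S\ltimes\{y_v\}$, where $hy_vh^{-1}=y_{g_hv}$, and extend $\Psi$ to $H$
by $\Psi(y_v)=1$. The next lemma makes no assumption about Shalika vectors.

\begin{lem}\label{lem:one}
Let $W\in\Wh(\pi,\psi)$ be non-zero, with $\pi(h)W=\Psi(h)W$ for all
$h\in H$. Then $W(\sigma)\ne0$. Consequently
$\dim\Hom_H(\pi,\Psi)\le1$.
\end{lem}

\begin{proof}
Transport $\Psi$ to $H'=\sigma H\sigma^{-1}\subseteq P$, and put
$f(p)=W(p\sigma)$ for $p\in P$. Then
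\[
f(uph)=\psi(u)f(p)\Psi(h)\qquad(u\in N,\ h\in H'),
\]
and $f\neq0$ by Theorem~\ref{thm:gelfand}. We have $P=NG_{n-1}$, so $f$ does
not vanish identically on $G_{n-1}$. We show, for $2\le b\le n$, that if $f$
does not vanish identically on $G_{b-1}$, then it does not vanish
identically on $G_{b-2}$. As $G_0$ is trivial, this gives
$W(\sigma)=f(I_n)\ne0$.

Let $p\in G_{b-1}$ satisfy $f(p)\ne0$, and let $(\xi_1,\dots,\xi_{b-1})$ be
its last row. Write $E_{ij}$ for the matrix units. For odd $a<b$ and
$c\in\F$, consider
\[
h=\begin{cases}
I_n+cE_{ab}+cE_{a+1,b+1}&\text{if $b$ is odd and $b<n$},\\
I_n+cE_{ab}&\text{otherwise}.
\end{cases}
\]
The element $\sigma^{-1}h\sigma$ has the form $u_X$ if $b$ is even, $d_g$
with $g\in N_m$ if $b<n$ is odd, and $y_v$ if $b=n$ is odd. Thus $h\in H'$,
and $\Psi(h)$ equals $\psi(c)$ if $a=b-1$ and equals $1$ otherwise.

Since $p\in G_{b-1}$, the matrix $php^{-1}-I_n=p(h-I_n)$ is supported in
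the first $b-1$ rows and in the columns $b$ and $b+1$. Its entry in position
$(b-1,b)$ is $c\xi_a$. Hence $php^{-1}\in N$, and
\[
\Psi(h)f(p)=f(ph)=\psi(php^{-1})f(p)=\psi(c\xi_a)f(p).
\]
This holds for every $c$. So, for odd $a<b$, we have $\xi_a=1$ if $a=b-1$
and $\xi_a=0$ otherwise.

It follows that some $h'\in H'\cap G_{b-1}$ has the same last row as $p$.
If $b$ is even, take
\[
h'=I_n+\sum_{a<b,\ a\text{ even}}\xi_aE_{b-1,a},
\]
which has the form $\sigma u_X\sigma^{-1}$. If $b=2k+1$, take
$h'=\sigma d_g\sigma^{-1}$, where $g\in G_k$ has the non-zero vector
$(\xi_2,\xi_4,\dots,\xi_{2k})$ as its last row. Now
$ph'^{-1}\in P_{b-1}\subseteq NG_{b-2}$ and $f(ph'^{-1})\ne0$, which
completes the induction.

Evaluation at $\sigma$ is therefore injective on the $\Psi$-eigenspace of
$H$ in $\Wh(\pi,\psi)$. By complete reducibility, the dimension of this
eigenspace is $\dim\Hom_H(\pi,\Psi)$.
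\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Let $\mathcal B$ stand for either $J$ or $\tilde J$. We check two properties
below.
\begin{enumerate}
\item[(a)] The functional $\mathcal B(\cdot,\delta_{x_0})$ lies in
$\Hom_H(\pi,\Psi)$.
\item[(b)] For each $x\in\F^m$, either $J(\cdot,\delta_x)$ and
$\tilde J(\cdot,\delta_x)$ both vanish, or there is $a_x\in G_n$, the same
for $J$ and $\tilde J$, with
$\mathcal B(W,\delta_x)=\mathcal B(\pi(a_x)W,\delta_{x_0})$ for all $W$.
\end{enumerate}
By (a), Lemma~\ref{lem:one} and Proposition~\ref{prop:nonzero}, there is
$\gamma\in\C$ with
$\tilde J(\cdot,\delta_{x_0})=\gamma J(\cdot,\delta_{x_0})$. By (b),
$\tilde J=\gamma J$. Proposition~\ref{prop:nonzero}, applied to
$(\tilde\pi,\psi^{-1})$, shows that $\tilde J\ne0$, so $\gamma\ne0$.

\emph{The even case.}
The Fourier transform of $\phi(\,\cdot\,g)$ is
$\hat\phi(\,\cdot\,g^\iota)$. Hence the definition of $J$ and
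\eqref{eq:dual} give
\[
\mathcal B(\pi(h)W,\phi(\,\cdot\,g_h))=\Psi(h)\,\mathcal B(W,\phi)
\qquad(h\in S).
\]
This implies (a). It also gives (b) for every non-zero $x=\varepsilon g$,
with $a_x=d_g$. Finally, $\mathcal B(\cdot,\delta_0)$ lies in
$\Hom_S(\pi,\Psi)$, which is zero because $\pi$ has no Shalika vector.

\emph{The odd case.}
We have $hy_v=y_{g_hv}h$, and $\sigma y_v\sigma^{-1}$ is an element of $N$
on which $\psi$ is trivial. Hence $\Lambda\in\Hom_H(\pi,\Psi)$. Since
$J(W,\delta_x)=q^{-m}\Lambda(\pi(\ell_x)W)$, properties (a) and (b) hold for
$J$, with $a_x=\ell_x$.

Let $\Lambda'(W)$ be the value at $W^\vee$ of the functional $\Lambda$
attached to $(\tilde\pi,\psi^{-1})$. By \eqref{eq:theta} and the previous
paragraph, $\Lambda'$ transforms under $S$ by $\Psi$ and is invariant under
every $\ell_z$. Again by \eqref{eq:theta}, with $v=-{}^tz$,
\[
\tilde J(W,\delta_x)=q^{-3m/2}\sum_v\psi(xv)\,\Lambda'(\pi(y_v)W).
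\]
Taking $x=0$ gives (a), because $S$ normalizes the group $\{y_v\}$. The
identity $y_v\ell_x=u_{vx}\ell_xy_v$ shows that
$\Lambda'(\pi(y_v\ell_x)W)=\psi(xv)\Lambda'(\pi(y_v)W)$. This gives (b),
with $a_x=\ell_x$.
\end{proof}

\section{Comparison with the integral over a local field}\label{sec:local}

In this section we evaluate the local integrals on functions lifted from
the residue field, and deduce the theorem of the introduction.

\subsection{Preliminaries and notation}

Let $\oo$ be the ring of integers of $F$ and $\pp=\varpi\oo$ its maximal
ideal, with $|\varpi|=q^{-1}$. A bar denotes reduction modulo $\pp$. Thus
$\psi(x)=\psi_0(\bar x)$ for $x\in\oo$. Groups are now taken over $F$ unless
otherwise indicated. Put
\[
K=G_n(\oo),\qquad \Gamma=\{\varpi^jI_n:j\in\Z\},\qquad R=\C[q^s,q^{-s}].
\]
Give $\oo^m$ volume $1$. For a Schwartz function $\phi\in\Sch(F^m)$, let
\[
\hat\phi(z)=q^{m/2}\int_{F^m}\phi(x)\,\psi\bigl((-1)^n\,x\,{}^tz\bigr)\,dx.
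\]

\subsubsection{The local integral}
The groups $S$ and $N_S$ are unimodular. Let $dh$ be the invariant measure
on $N_S\backslash S$ for which the image of $S(\oo)$ has volume $1$. Let
$\pi$ be an irreducible generic representation of $G_n$. For
$W\in\Wh(\pi,\psi)$ and $\phi\in\Sch(F^m)$, the integral
$J(s,W,\phi)=J_{\pi,\psi}(s,W,\phi)$ is
\begin{align*}
&\int_{N_S\backslash S}W(\sigma h)\Psi(h)^{-1}\phi(\varepsilon g_h)
|\det g_h|^s\,dh&&\text{if }n=2m,\\
&\int_{N_S\backslash S}\int_{F^m}W(\sigma h\ell_z)\Psi(h)^{-1}\phi(z)
|\det g_h|^{s-1}\,dz\,dh&&\text{if }n=2m+1.
\end{align*}
Its dual is
\[
\tilde J(s,W,\phi)=J_{\tilde\pi,\psi^{-1}}(1-s,W^\vee,\hat\phi).
\]
Writing $h=u_Xd_g$ and integrating in stages recovers the iterated integrals
of \cite{JS,YZ}. The normalization of $dh$ is common to $J$ and $\tilde J$,
so it has no effect on the local factors. The formulation over a quotient
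of the Shalika subgroup also appears in \cite{JLST}.

These integrals converge for $\operatorname{Re}s$ large to rational
functions of $q^{-s}$. They span a fractional ideal of $R$ that does not
depend on $\psi$. By definition, $L(s,\pi,\wedge^2)$ is its generator of the
form $1/Q(q^{-s})$, where $Q$ is a polynomial with $Q(0)=1$. The gamma
factor is defined by the following theorem, and the epsilon factor by
\eqref{eq:eps}.

\begin{thm}[{\cite[Theorem 4.1]{M14}, \cite[Theorem 3.1]{CM}}]
\label{thm:localFE}
There is $\gamma(s,\pi,\wedge^2,\psi)\in\C(q^{-s})$ such that
$\tilde J(s,W,\phi)=\gamma(s,\pi,\wedge^2,\psi)\,J(s,W,\phi)$ for all $W$
and $\phi$.
\end{thm}

\subsubsection{Level zero representations and lifts}
Let $\pi_0$ be an irreducible cuspidal representation of $G_n(\ff)$. Let
$\omega$ be a character of $F^\times$ whose restriction to $\oo^\times$ is
inflated from the central character of $\pi_0$. From now on, $\pi$ is the
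representation of $G_n$ compactly induced from the representation
$ak\mapsto\omega(a)\pi_0(\bar k)$ of $F^\times K$. It is irreducible and
supercuspidal \cite[Chapter 6]{BK}. Its contragredient is obtained in the
same way from $\tilde\pi_0$ and $\omega^{-1}$. The symbols $J(W_0,\phi_0)$,
$\tilde J(W_0,\phi_0)$ and $\Lambda(W_0)$, with no variable $s$, refer to
Section~\ref{sec:finite} for the pair $(\pi_0,\psi_0)$.

We use the lifts of \cite{YZ}. For $\phi_0\in\Sch(\ff^m)$, let $\lift\phi_0$
be the function $x\mapsto\phi_0(\bar x)$ on $\oo^m$, extended by zero. For
$W_0\in\Wh(\pi_0,\psi_0)$, let $\lift W_0$ be the function supported on
$NF^\times K$ and given there by
\[
\lift W_0(uak)=\psi(u)\omega(a)W_0(\bar k)\qquad
(u\in N,\ a\in F^\times,\ k\in K).
\]
It is well defined because $N\cap F^\times K=N(\oo)$.

The map $W_0\mapsto\lift W_0$ is a non-zero $F^\times K$-map from the
inducing representation to $\mathrm{Ind}_N^{G_n}\psi$. By Frobenius
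reciprocity it extends to a non-zero $G_n$-map on $\pi$, whose image must be
$\Wh(\pi,\psi)$. So the lifts lie in $\Wh(\pi,\psi)$, and their right
translates span it. Consequently, for each $W\in\Wh(\pi,\psi)$ there is a
compact set $C\subseteq G_n$ such that
\begin{equation}\label{eq:support}
W(\sigma x)\ne0\ \Longrightarrow\ x\in N'\Gamma C,
\end{equation}
and we may take $C=K$ when $W$ is a lift.

Lifting commutes with duality:
\begin{equation}\label{eq:liftdual}
(\lift W_0)^\vee=\lift(W_0^\vee),\qquad
\widehat{\lift\phi_0}=\lift\hat\phi_0.
\end{equation}
Here $W_0^\vee$ is lifted with respect to $\psi^{-1}$ and $\omega^{-1}$. The
first identity follows from
\[
w_n(uak)^\iota\tau=(w_nu^\iota w_n)\,a^{-1}\,(w_nk^\iota\tau).
\]
The second holds because $\oo^m$ and $\pp^m$ annihilate each other exactly
under $\psi(x\,{}^tz)$, and each coset of $\pp^m$ has volume $q^{-m}$. (Here
$\pp^m$ means $\pp\times\dots\times\pp$.)

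\subsection{The relation between the two integrals}

Put $t=\omega(\varpi)q^{-ms}$.

\begin{thm}\label{thm:compare}
Let $W\in\Wh(\pi,\psi)$, $\phi\in\Sch(F^m)$, $W_0\in\Wh(\pi_0,\psi_0)$ and
$\phi_0\in\Sch(\ff^m)$.
\begin{enumerate}
\item If $n$ is even, then $J(s,W,\phi)\in(1-t)^{-1}R$, and
\[
J(s,\lift W_0,\lift\phi_0)=J(W_0,\phi_0)+\frac{t}{1-t}\,\phi_0(0)\Lambda(W_0).
\]
\item If $n$ is odd, then $J(s,W,\phi)\in R$, and
$J(s,\lift W_0,\lift\phi_0)=J(W_0,\phi_0)$.
\end{enumerate}
\end{thm}

All the information we need about supports is in the next lemma.

\begin{lem}\label{lem:rows}
For every compact set $C\subseteq G_n$ there is a compact set
$C'\subseteq S$ with $S\cap N'C\subseteq N_SC'$. For $C=K$ one can take
$C'=S(\oo)$.
\end{lem}

\begin{proof}
Let $x$ be an $n\times n$ matrix with upper left $2m\times2m$ corner
$\left(\begin{smallmatrix}A&B\\ *&*\end{smallmatrix}\right)$. Put
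\[
r(x)=\begin{pmatrix}A&B\\&A\end{pmatrix},
\]
bordered by a diagonal entry $1$ if $n$ is odd. Block multiplication gives
$r(xh)=r(x)h$ for $h\in S$. Also $r(N')\subseteq N_S$, by the description of
these two groups.

Now let $h\in S$, and suppose that $uh=c$ with $u\in N'$ and $c\in C$. Then
\[
r(u)h=r(c),\qquad \det r(c)=\det h=\det c.
\]
Thus $h\in N_SC'$, where $C'=\{x\in r(C):\det x\in\det C\}$. This is a
compact subset of $S$. If $C=K$, its elements are integral with unit
determinant, so they lie in $S(\oo)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compare}]
\emph{The even case.}
Here $\Gamma\subseteq S$. Summing over $\Gamma$ first, we obtain
\[
J(s,W,\phi)=\int_{\Gamma N_S\backslash S}W(\sigma h)\Psi(h)^{-1}|\det g_h|^s
\Bigl(\sum_{j\in\Z}t^j\phi(\varpi^j\varepsilon g_h)\Bigr)dh.
\]
The terms of the series vanish for $j\ll0$ and equal $t^j\phi(0)$ for
$j\gg0$. So it converges for $|t|<1$ to an element of $(1-t)^{-1}R$. By
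\eqref{eq:support} and Lemma~\ref{lem:rows}, the integrand has compact
support. It is right invariant under an open subgroup of $S$ independent of
$s$, so the integral is a finite sum. This proves the first assertion.

For $W=\lift W_0$ and $\phi=\lift\phi_0$, the support lies in the image of
$S(\oo)$, which has volume $1$. For $h\in S(\oo)$ the vector
$\varepsilon g_h$ is primitive, so the integrand equals
\[
W_0(\sigma\bar h)\Psi(\bar h)^{-1}
\Bigl(\phi_0(\varepsilon g_{\bar h})+\frac t{1-t}\,\phi_0(0)\Bigr).
\]
The integral is the average of this expression over $\bar h\in S(\ff)$,
which is the stated formula.

\emph{The odd case.}
The integral over $z$ replaces $W$ by a finite linear combination of its
right translates, which again satisfies \eqref{eq:support} for some $C$.
Suppose that $h\in S$ lies in $N'\varpi^jC$. Since $S$ and $N'$ are
contained in $P$, some element of $\varpi^jC$ has last row $(0,\dots,0,1)$.
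This leaves finitely many possibilities for $j$, and forces $j=0$ if $C=K$.
By Lemma~\ref{lem:rows}, the integrand has compact support in
$N_S\backslash S$, and so $J(s,W,\phi)\in R$.

For $W=\lift W_0$ and $\phi=\lift\phi_0$, only $z\in\oo^m$ contributes, and
then $\ell_z\in K$. Hence $h$ ranges over the image of $S(\oo)$. The integral
is the average of
$W_0(\sigma\bar h\ell_{\bar z})\Psi(\bar h)^{-1}\phi_0(\bar z)$ over
$S(\ff)\times\ff^m$, which is $J(W_0,\phi_0)$.
\end{proof}

Put $t'=\omega(\varpi)^{-1}q^{-m(1-s)}$, so that $tt'=q^{-m}$. Apply
Theorem~\ref{thm:compare} to $(\tilde\pi,\psi^{-1})$ at $1-s$, and use
\eqref{eq:liftdual} and \eqref{eq:const}. This gives
\begin{equation}\label{eq:comparedual}
\tilde J(s,\lift W_0,\lift\phi_0)=\tilde J(W_0,\phi_0)+
\begin{cases}
\dfrac{t'}{1-t'}\,\hat\phi_0(0)\Lambda(W_0)&\text{if $n$ is even},\\[2ex]
0&\text{if $n$ is odd}.
\end{cases}
\end{equation}
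It also shows that, for even $n$, every $\tilde J(s,W,\phi)$ lies in
$(1-t')^{-1}R$.

\subsection{The exterior square factors of a level zero representation}

Together with Theorem~\ref{thm:finite}, the following two results make up
the theorem of the introduction.

\begin{thm}\label{thm:main}
If $n$ is odd or $\pi_0$ has no Shalika vector, then
\[
\gamma(s,\pi,\wedge^2,\psi)=\epsilon(s,\pi,\wedge^2,\psi)
=\gamma(\pi_0,\wedge^2,\psi_0),\qquad L(s,\pi,\wedge^2)=1.
\]
\end{thm}

\begin{proof}
If $n$ is even, then $\Lambda\in\Hom_{S(\ff)}(\pi_0,\Psi)=0$. In both
parities, therefore, Theorem~\ref{thm:compare} and \eqref{eq:comparedual}
read
\begin{equation}\label{eq:equal}
J(s,\lift W_0,\lift\phi_0)=J(W_0,\phi_0),\qquad
\tilde J(s,\lift W_0,\lift\phi_0)=\tilde J(W_0,\phi_0).
\end{equation}
By Proposition~\ref{prop:nonzero} we can choose $W_0$ and $\phi_0$ with
$J(W_0,\phi_0)=1$. Comparing Theorems~\ref{thm:finite} and
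\ref{thm:localFE} on this pair gives
$\gamma(s,\pi,\wedge^2,\psi)=\gamma(\pi_0,\wedge^2,\psi_0)$.

Every $J(s,W,\phi)$ lies in $R$. For odd $n$ this is part of
Theorem~\ref{thm:compare}. For even $n$, the integral is a constant multiple
of $\tilde J(s,W,\phi)$, so it lies in $(1-t)^{-1}R\cap(1-t')^{-1}R$. This
intersection is $R$, because $tt'=q^{-m}\neq1$ shows that $1-t$ and $1-t'$
have no common zero.

The value $1$ is attained, so the integrals span $R$. By the functional
equation, so do their duals. Hence both $L$-functions in \eqref{eq:eps}
equal $1$, and the epsilon factor equals the gamma factor.
\end{proof}

\begin{rem}
The identities \eqref{eq:equal} turn Theorem~\ref{thm:localFE} into
Theorem~\ref{thm:finite}, in the way that \cite{YZ} obtain their modified
functional equation. A reader who wants only part (1) of the theorem of the
introduction can thus skip Lemma~\ref{lem:one} and the verification of (a)
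and (b). The direct proof shows that the finite functional equation does not
depend on the local one.
\end{rem}

\begin{thm}\label{thm:shalika}
If $n=2m$ and $\pi_0$ has a Shalika vector, then
\[
L(s,\pi,\wedge^2)=L(ms,\omega),\qquad
\epsilon(s,\pi,\wedge^2,\psi)=\frac{q^{m(s-1/2)}}{\omega(\varpi)},
\]
and
\[
\gamma(s,\pi,\wedge^2,\psi)=\frac{q^{m(s-1/2)}}{\omega(\varpi)}\cdot
\frac{L(m(1-s),\omega^{-1})}{L(ms,\omega)}.
\]
\end{thm}

\begin{proof}
The scalar matrices lie in $S(\ff)$, and $\Psi$ is trivial on them. So
$\omega$ is unramified, and
\[
L(ms,\omega)=(1-t)^{-1},\qquad L(m(1-s),\omega^{-1})=(1-t')^{-1}.
\]
Let $W_0\in\Wh(\pi_0,\psi_0)$ be a Shalika vector. By Lemma~\ref{lem:one} we
can scale it so that $W_0(\sigma)=1$, and then $\Lambda(W_0)=1$. Take
$\phi_0=1$, so that $\hat\phi_0=q^{m/2}\delta_0$. By \eqref{eq:const} and
\eqref{eq:dual}, we have $J(W_0,\phi_0)=1$ and $\tilde J(W_0,\phi_0)=0$.
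Theorem~\ref{thm:compare} and \eqref{eq:comparedual} now give
\[
J(s,\lift W_0,\lift\phi_0)=\frac1{1-t},\qquad
\tilde J(s,\lift W_0,\lift\phi_0)=\frac{q^{m/2}t'}{1-t'}.
\]
The ratio of these is the gamma factor, and
$q^{m/2}t'=q^{m(s-1/2)}\omega(\varpi)^{-1}$. The two integrals generate
$(1-t)^{-1}R$ and $(1-t')^{-1}R$, which contain all the integrals $J$ and
$\tilde J$ respectively. This determines both $L$-functions in
\eqref{eq:eps}, and hence the epsilon factor.
\end{proof}

\begin{rem}
Keep the hypotheses of Theorem~\ref{thm:shalika}. For $\omega=1$,
substituting Theorem~\ref{thm:compare} and \eqref{eq:comparedual} into
Theorem~\ref{thm:localFE} gives the modified functional equation by which
$\gamma(s,\pi_0,\wedge^2,\psi_0)$ is defined in \cite[Theorem 3.15]{YZ}. The
gamma factor just computed depends on $s$ and $\omega$ only through $t$. For
general $\omega$ we therefore recover the last assertion of
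\cite[Theorem 3.17]{YZ}:
\[
\gamma(s,\pi,\wedge^2,\psi)=\gamma(s-s_0,\pi_0,\wedge^2,\psi_0),
\qquad\text{where }q^{ms_0}=\omega(\varpi).
\]
\end{rem}

\end{document}
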